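\documentclass[12pt,DIV10]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[english]{babel}
\usepackage{hyperref}

\newcommand{\set}[2]{\left\{#1 \;\middle|\; #2\right\}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\Abs}[1]{\left\lVert#1\right\rVert}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\mathrm{alph}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\down}{\mathrm{down}}
\newcommand{\ua}{{\uparrow}}
\newcommand{\da}{{\downarrow}}
\newcommand{\RA}[1]{\underset{#1}{\Longrightarrow}}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\setlist{itemsep=3pt,parsep=3pt,topsep=4pt}

\begin{document}

\title{Recognizable Languages are Church-Rosser Congruential
  for Traces, and for No Other Artin Monoid}
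\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \noindent\textbf{Abstract.}\,
  Diekert, Kufleitner, Reinhardt, and Walter proved that every regular
  word language is a finite union of classes of a finite, confluent,
  length-reducing rewriting system. We determine the Artin monoids in
  which the corresponding statement holds for all recognizable
  languages. They are exactly the right-angled ones, that is, the monoids
  of Mazurkiewicz traces. For traces, the system can be chosen of finite
  index and reducing for any prescribed weight, and its quotient can be
  chosen aperiodic if the language is star-free. In every other Artin
  monoid there is an obstruction which comes from non-amenability. For
  example, the positive braids on three or more strands whose length is
  divisible by four do not form a Church-Rosser congruential language.
\end{abstract}

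\section{Introduction}\label{sec:intro}

A language is Church-Rosser congruential if membership can be decided in
the following way: shorten the input by finitely many local rules,
applied anywhere and in any order, and look up the uniquely determined
result in a finite table. The notion is due to McNaughton, Narendran, and
Otto~\cite{MNO88}. Whether all regular languages have this property was
open for more than twenty years. Diekert, Kufleitner, and
Weil~\cite{DKW12} settled the star-free case, and Diekert, Kufleitner,
Reinhardt, and Walter~\cite{DKRW15} gave a positive answer in general.
Walter~\cite{Wal17} later obtained Parikh-reducing systems for several
classes of languages, together with size bounds; see~\cite{DF17} for a
survey. All of these results concern free monoids.

The question makes sense in every monoid whose elements have a length.
The most important examples in computer science are the trace monoids, in
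which some pairs of letters commute~\cite{DR95}. A trace is the partially
ordered history of a concurrent system. A Church-Rosser system of finite
index allows to compress such a history to bounded size by local steps,
without any agreement on the order of these steps. However, confluence is
much harder to obtain for traces than for words, because it does not
reduce to finitely many critical pairs. Narendran and Otto~\cite{NO88}
found a trace monoid in which confluence of finite length-reducing systems
is undecidable, and Lohrey~\cite{Loh98} showed that this happens in every
trace monoid which is neither free nor commutative. Decidable cases were
identified by Diekert~\cite{Die90} and in~\cite{Loh98}. We are not aware
of an earlier construction of Church-Rosser systems for arbitrary
recognizable trace languages.

Free monoids and trace monoids belong to the family of Artin monoids,
which also contains the monoids of positive braids. We solve the problem
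for the whole family. Theorem~\ref{thm:main} states that \emph{all
recognizable subsets of an Artin monoid are Church-Rosser congruential if
and only if the monoid is a trace monoid}.

The positive half is Theorem~\ref{thm:trace}. The proofs for words cut the
input at the occurrences of one letter and treat the pieces as new
letters. For traces, these pieces depend on the context, so a rule cannot
tell whether it sees them correctly. We single out those pieces which no
context can change, and we rewrite only them. The resulting system is
infinite, but it has a simple proof of confluence and finitely many
irreducible elements. This suffices to extract a finite system.

The negative half is Theorem~\ref{thm:braid}. In the presence of a braid
relation, a Church-Rosser system which counts the length modulo $n$ would
yield a finite set of normal forms that is almost invariant under
multiplication. This is incompatible with a free subgroup, already for
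$n=4$.

The result has clear limits. It builds on the theorem for words and does
not give a new proof of it. We also obtain no bounds on the size of the
systems and no information about languages which are not recognizable.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Monoids and languages}

Let $M$ be a monoid generated by a finite set $A$ of \emph{letters}. A
\emph{weight} is a homomorphism $\Abs{\cdot} : M \to (\N,+)$ which is
positive on $A$. If there is a weight with value $1$ on all letters, it is
called the \emph{length} and denoted by $\abs{\cdot}$. A language
$L \subseteq M$ is \emph{recognizable} if $L = \phi^{-1}\phi(L)$ for a
homomorphism $\phi$ from $M$ to a finite monoid. A finite monoid is
\emph{aperiodic} if each of its elements satisfies $x^n = x^{n+1}$ for
some $n$.

An \emph{Artin monoid}~\cite{BS72} is specified by numbers
$m_{ab} = m_{ba} \in \{2,3,\ldots,\infty\}$ for distinct $a,b \in A$. For
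every finite $m_{ab}$ it has the defining relation
\begin{equation*}
  aba\cdots = bab\cdots
  \qquad \text{with $m_{ab}$ letters on each side.}
\end{equation*}
These relations preserve the length and the set $\al(x)$ of letters
occurring in $x$. The monoid is \emph{right-angled}, or a \emph{trace
monoid}, if all $m_{ab}$ belong to $\{2,\infty\}$.

\paragraph{Traces}

We recall some standard facts from~\cite{DR95}. In a trace monoid, letters
$a$ and $b$ are \emph{dependent} if $a = b$ or $m_{ab} = \infty$. A trace
$t = a_1 \cdots a_n$ is identified with a labeled partial order. Its
elements, the \emph{events}, are the positions $1,\ldots,n$, and the order
is generated by the pairs $i<j$ for which $a_i$ and $a_j$ are dependent.
We write $\da e$ for the set of events $f \leq e$ and $\ua e$ for the set
of events $f \geq e$. The words \emph{below} and \emph{above} always
include equality. The set of labels of a set $X$ of events is $\al(X)$.

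A set of events is the middle part of a factorization $t = uxv$ if and
only if it is convex. In particular, every difference of two downward
closed sets is a factor. Two factorizations with the same middle set $x$
differ only by moving across $x$ events whose labels commute with all
letters of $x$. Hence, if $\al(y) = \al(x)$, then $uyv$ depends only on
$t$, on the convex set $x$, and on $y$. We say that $uyv$ is obtained by
\emph{replacing $x$ by $y$}.

\paragraph{Rewriting systems}

A \emph{rewriting system} over $M$ is a set $S \subseteq M \times M$ of
rules $\ell \to r$. It may be infinite. We write $p\ell q \RA{S} prq$ for
$p,q \in M$ and $\ell \to r \in S$. The quotient of $M$ by the congruence
generated by $S$ is $M/S$, and its size is the \emph{index} of $S$. A
homomorphism \emph{factorizes through} $S$ if it is constant on the
congruence classes. An element is \emph{irreducible} if no rule applies to
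it.

The system is \emph{weight-reducing} if $\Abs{\ell} > \Abs{r}$ for all
rules. It is \emph{confluent} if any two congruent elements have a common
descendant, and \emph{locally confluent} if any two immediate successors
of an element have a common descendant. For weight-reducing systems the
two notions coincide by Newman's lemma~\cite{BO93}. A finite,
weight-reducing, and confluent system is a \emph{weighted Church-Rosser
system}. If the weight is the length, we speak of a \emph{Church-Rosser
system}. A language is \emph{Church-Rosser congruential} if it is a finite
union of classes of a Church-Rosser system.

\begin{lemma}\label{lem:unique}
  Let $M$ be finitely generated with a weight. For a congruence of finite
  index on $M$, the following assertions are equivalent.
  \begin{enumerate}
  \item\label{u:a} It is generated by a weight-reducing confluent system.
  \item\label{u:b} Every class has exactly one element of least weight.
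  \item\label{u:c} It is generated by a weighted Church-Rosser system.
  \end{enumerate}
  The implication from \ref{u:a} to \ref{u:b} also holds for infinite
  index.
\end{lemma}

\begin{proof}
  Under \ref{u:a}, every class has one irreducible element, and all other
  elements of the class reduce to it. This gives \ref{u:b}. Now assume
  \ref{u:b}, and let $\hat x$ be the lightest element in the class of $x$.
  Let $m$ be the largest weight of any $\hat x$, let $\mu$ be the largest
  weight of a letter, and put
  \begin{equation*}
    S = \set{x \to \hat x}{x \neq \hat x,\ \Abs{x} \leq m+\mu}.
  \end{equation*}
  This system is finite and weight-reducing. An element of weight greater
  than $m+\mu$ has a prefix whose weight is greater than $m$ and at most
  $m+\mu$, and this prefix is a left side. Thus every $x$ reduces to
  $\hat x$, which proves \ref{u:c}. Finally, \ref{u:c} is a special case
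  of \ref{u:a}.
\end{proof}

We use the following two results about words.

\begin{theorem}\label{thm:words}
  Let $K$ be a finite alphabet with a weight, and let $h$ be a
  homomorphism from the free monoid $K^*$ to a finite monoid $H$.
  \begin{enumerate}
  \item \textup{\cite{DKRW15}} There is a weighted Church-Rosser system
    $T$ of finite index through which $h$ factorizes.
  \item \textup{\cite{DKW12}} If $H$ is aperiodic, then $T$ can be chosen
    such that $K^*/T$ is aperiodic.
  \end{enumerate}
\end{theorem}

The rules in~\cite{DKW12} delete letters, so they are reducing for every
weight.

\section{Trace Monoids}\label{sec:traces}

Throughout this section, $M$ is a trace monoid over $A$ with a fixed
weight. We also fix a linear order on $A$.

\subsection{Easy cases and two obstacles}\label{sec:easy}

If all letters commute, then rules of the form $a^{k+p} \to a^k$ do the
job. More generally, for a direct product of free monoids one can apply
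Theorem~\ref{thm:words} to each factor and take the union of the systems.

In general, we decompose a trace $t$ with respect to a letter $c$. Let
$e_1 < \cdots < e_k$ be the events with label $c$. The \emph{$c$-blocks}
of $t$ are $b_1 = \da e_1$ and $b_i = \da e_i \setminus \da e_{i-1}$ for
$i \geq 2$. The other events form the \emph{$c$-remainder} $z$, and
$t = b_1 \cdots b_k z$. Every block is a \emph{$c$-pyramid}: it has
exactly one event with label $c$, and this event is the greatest one.
Conversely, if $t = p_1 \cdots p_k z$ with $c$-pyramids $p_i$ and
$c \notin \al(z)$, then the $p_i$ are the $c$-blocks of $t$. Hence
products of $c$-pyramids can be read as words over the alphabet of all
$c$-pyramids. This decomposition is classical; see e.g.~\cite{DK91,Vie86}.

In a free monoid, a piece between two consecutive letters $c$ is
independent of the context, and a factor without $c$ lies within a single
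piece. The proofs in~\cite{DKRW15,DKW12} rely on both facts, and both fail
for traces. Let $A = \{a,b,c\}$ with the single relation $ac = ca$. The
last block of $c^k bc$ is $bc$, but
\begin{equation*}
  a^n \cdot c^k bc = c^k \cdot a^n bc.
\end{equation*}
So a left context can change a block, however many letters $c$ precede it.
Moreover, $ba \cdot c = bc \cdot a$. So a right context can tear a factor
without $c$ apart. The two conditions in Definition~\ref{def:run} below
exclude these two effects.

\subsection{Types and runs}\label{sec:runs}

We first record how a factor transmits the order between the events around
it. For a trace $x$ and $P \subseteq A$, let $x^P$ be the set of events of
$x$ which are above some event whose label is dependent on a letter in
$P$. Let $x_P$ be defined in the same way with ``below''. The following
observation will be used repeatedly.
\begin{equation}\label{eq:reach}
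  \parbox{0.84\textwidth}{If $U$ is an upward closed set of events of $u$
    and $P = \al(U)$, then $x^P$ is the set of events of $x$ which, in
    the trace $ux$, are above an event of $U$.}
\end{equation}
Indeed, on a chain of dependent events leading from $U$ into $x$, the last
event in $u$ belongs to $U$. For $P,Q \subseteq A$ we define
\begin{gather*}
  \up_x(P,Q) = \al(x^P \setminus x^Q), \qquad
  \down_x(P,Q) = \al(x_P \setminus x_Q), \\
  \Pi(x) = \set{\al(\ua e)}{e \text{ is an event of } x}.
\end{gather*}
The \emph{type} of $x$ is $\tau(x) = (\up_x, \down_x, \Pi(x))$. It
determines $\al(x) = \up_x(A,\emptyset)$. We abbreviate
$P \cdot x = P \cup \up_x(P,\emptyset)$.

\begin{lemma}\label{lem:type}
  The map $\tau$ is a homomorphism onto a finite aperiodic monoid.
\end{lemma}

\begin{proof}
  There are finitely many types. By \eqref{eq:reach} we have
  $(xy)^P = x^P \cup y^{P \cdot x}$, and
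  \begin{align*}
    \up_{xy}(P,Q) &= \up_x(P,Q) \cup \up_y(P\cdot x,\, Q \cdot x), \\
    \Pi(xy) &= \set{P \cdot y}{P \in \Pi(x)} \cup \Pi(y).
  \end{align*}
  The formula for $\down_{xy}$ is symmetric. Thus equality of types is a
  congruence. The sets $P \cdot x^j$ increase with $j$ and are constant
  for $j \geq \abs{A}$. Therefore the formulas give
  $\tau(x^k) = \tau(x^{k+1})$ for $k > \abs{A}$.
\end{proof}

\begin{lemma}\label{lem:compose}
  Let $t = uxv$ and $t' = uyv$ with $\tau(x) = \tau(y)$. Call the events
  of $u$ and $v$ \emph{outer}. Let $e,f$ be outer events, and let $Z$ and
  $Z'$ be the values in $t$ and $t'$ of one of the expressions
  \begin{equation*}
    \ua e, \qquad \ua e \setminus \ua f, \qquad
    \da e, \qquad \da e \setminus \da f.
  \end{equation*}
  Then $Z$ and $Z'$ contain the same outer events, and
  $\al(Z \cap x) = \al(Z' \cap y)$. In particular, $t$ and $t'$ induce the
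  same order on the outer events.
\end{lemma}

\begin{proof}
  The set $\ua e \cap u$ is the same in both traces. Let $P$ be its
  alphabet. By \eqref{eq:reach}, we have $\ua e \cap x = x^P$ in $t$ and
  $\ua e \cap y = y^P$ in $t'$. If $e \in u$, then $\ua e \cap v$ equals
  $v^{P \cdot x} = v^{P \cdot y}$ in both traces. If $e \in v$, then
  $\ua e$ is determined by $v$. With $Q = \al(\ua f \cap u)$, the
  alphabets in question are $\up_x(P,\emptyset) = \up_y(P,\emptyset)$ and
  $\up_x(P,Q) = \up_y(P,Q)$. The two downward expressions are symmetric.
\end{proof}

\begin{definition}\label{def:run}
  Let $e_0 < e$ be events of a trace, both with label $c$. The set
  $x = \da e \setminus \da e_0$ is a \emph{$c$-run} with \emph{base} $e_0$
  and \emph{top} $e$ if the following conditions hold.
  \begin{enumerate}[label=\textup{(R\arabic*)},leftmargin=3.2em]
  \item\label{R1} Every letter in $\al(x)$ is at most $c$ and belongs to
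    $\al(\da e_0)$.
  \item\label{R2} For all $f \in x \cup \{e_0\}$, every letter in
    $\al(\ua f \setminus \ua e)$ is at most $c$ and belongs to
    $\al(\ua e)$.
  \end{enumerate}
  A $c$-block is \emph{rigid} if it is a $c$-run.
\end{definition}

For a $c$-run $x$ and all $f \in x \cup \{e_0\}$, these conditions imply
\begin{equation}\label{eq:alph}
  \al(\da e) = \al(\da e_0) \qquad\text{and}\qquad
  \al(\ua f) = \al(\ua e).
\end{equation}

\begin{lemma}\label{lem:run}
  Let $t$ be a trace and $c \in A$.
  \begin{enumerate}
  \item\label{r:blocks} A nonempty sequence of consecutive $c$-blocks
    forms a $c$-run if and only if all its blocks are rigid.
  \item\label{r:context} A $c$-run of $t$ is a $c$-run of $ptq$ for all
    $p,q \in M$, with the same base and the same blocks.
  \item\label{r:nest} If $d > c$, then a $c$-run together with its base is
    contained in one $d$-block or in the $d$-remainder.
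  \end{enumerate}
\end{lemma}

\begin{proof}
  \ref{r:blocks}. The first $c$-block of $t$ belongs to no $c$-run. So
  consider the blocks between consecutive $c$-events
  $e_0 < e_1 < \cdots < e_k$. Suppose they are rigid. By \eqref{eq:alph},
  neither $\al(\da e_i)$ nor $\al(\ua e_i)$ depends on $i$. This
  gives~\ref{R1} for the union. It also gives \ref{R2}: if $f$ is in the
  $i$-th block or is its base, then $\ua f \setminus \ua e_k$ is the union
  of $\ua f \setminus \ua e_i$ and the sets
  $\ua e_{j} \setminus \ua e_{j+1}$ for $i \leq j < k$. The converse
  follows from $\da e_0 \subseteq \da e_{i-1}$ and
  $\ua e_k \subseteq \ua e_i$.

  \ref{r:context}. It suffices to consider a rigid block $x$ with base
  $e_0$ and top $e$. By \eqref{eq:alph} and the dual of \eqref{eq:reach},
  the same events of $p$ are below $e$ and below $e_0$. By \eqref{eq:alph}
  and \eqref{eq:reach}, the same events of $q$ are above $e$ and above any
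  $f \in x \cup \{e_0\}$. Thus the sets $\da e \setminus \da e_0$ and
  $\ua f \setminus \ua e$ do not change, whereas $\al(\da e_0)$ and
  $\al(\ua e)$ can only grow.

  \ref{r:nest}. By \ref{R2}, all these events have the same $d$-events
  above them.
\end{proof}

The next lemma says that runs survive the replacements which we are going
to make.

\begin{lemma}\label{lem:replace}
  Let $t'$ be obtained from $t$ by replacing a convex set $x$ by a trace
  $y$ with $\tau(y) = \tau(x)$.
  \begin{enumerate}
  \item\label{p:outer} Every run of $t$, for any letter, which together
    with its base lies outside $x$ is a run of $t'$ with the same blocks.
  \end{enumerate}
  Suppose in addition that $x$ is a $c$-run and that $y$ is a nonempty
  product of $c$-pyramids.
  \begin{enumerate}[resume]
  \item\label{p:inner} The factor $y$ is a $c$-run of $t'$ with the same
    base as $x$, and its blocks are the given pyramids.
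  \item\label{p:higher} Let $d > c$, and let $b$ be the $d$-block or
    $d$-remainder of $t$ which contains $x$. Then the $d$-blocks and the
    $d$-remainder of $t'$ are those of $t$, except that $x$ is replaced by
    $y$ inside $b$. Rigid $d$-blocks remain rigid.
  \end{enumerate}
\end{lemma}

\begin{proof}
  \ref{p:outer}. Apply Lemma~\ref{lem:compose} to each block
  $\da e \setminus \da e_0$ of the run. The block keeps its outer events
  and their order. It acquires no event of $y$, since it has none in $x$.
  The alphabets in \ref{R1} and \ref{R2} are unchanged.

  \ref{p:inner}. Let $e_0$ and $e$ be the base and the top of $x$, and
  write $t = uxv$ with $u = \da e_0$. As $u$ is a product of $c$-pyramids,
  the pyramids of $y$ are $c$-blocks of $t' = uyv$. Condition \ref{R1} for
  $y$ follows from $\al(y) = \al(x)$. For \ref{R2}, note that $e$ is the
  greatest event of $ux$, so that $\ua e = \{e\} \cup v^{\{c\}}$. For
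  $f \in x \cup \{e_0\}$, put $P = \al(\ua f \cap ux)$. Then
  \begin{equation*}
    \al(\ua f \setminus \ua e) \cup \{c\} = P \cup \up_v(P,\{c\}).
  \end{equation*}
  The sets $P$ arising in this way are the members of $\Pi(x)$ and, for
  $f = e_0$, the set $\{c\} \cdot x$. Thus \ref{R2} says that for each of
  these sets $P$, every letter in $P \cup \up_v(P,\{c\})$ is at most $c$
  and belongs to $\{c\} \cdot v$. This condition depends only on $\tau(x)$
  and $v$. The same computation applies to $y$, so \ref{R2} holds for $y$.

  \ref{p:higher}. By \ref{R1}, all $d$-events are outer. By
  Lemma~\ref{lem:compose}, every outer event has the same $d$-events above
  it in $t$ and in $t'$. By Lemma~\ref{lem:run}.\ref{r:nest}, the events
  of $x$ in $t$ and the events of $y$ in $t'$ belong to the same part of
  the decomposition as $e_0$. This proves the first assertion. Rigid
  $d$-blocks other than $b$ remain rigid by~\ref{p:outer}.

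  Suppose that $b$ is a rigid block with top $g$, and let $b'$ be the
  corresponding block of $t'$. Lemma~\ref{lem:compose} shows \ref{R1} for
  $b'$, and it shows \ref{R2} for all outer events $f$, including $e_0$.
  Let now $f \in y$. Using \eqref{eq:alph} for $y$ and then \ref{R2} for
  $b'$ at $e_0$, we get $\al(\ua f) = \al(\ua e_0) = \al(\ua g)$. An event
  above $f$ whose label exceeds $d$ is above the top of $y$, by \ref{R2}
  for $y$. Hence it is above $e_0$, and therefore above $g$. This is
  \ref{R2} for $b'$ at $f$.
\end{proof}

\subsection{The general case for trace languages}\label{sec:general}

We can now describe the construction. For every letter $c$ we take a word
system over the alphabet of $c$-pyramids. It replaces heavy pyramids by
light ones, and it reduces sequences of light pyramids according to
Theorem~\ref{thm:words}. We apply this system to $c$-runs only. Two steps
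for the same letter can be joined within the word system. A step for a
smaller letter takes place inside one block for the larger letter, and we
arrange that this block is heavy both before and after the step. The
larger letter then treats the two versions of the block alike. To keep the
block heavy, we put a long arbitrary guard in front of every rule. A
similar padding of rules is used in~\cite{DKRW15}.

\begin{theorem}\label{thm:trace}
  Let $M$ be a trace monoid with a weight, and let $\phi$ be a
  homomorphism from $M$ to a finite monoid $H$. Then $\phi$ factorizes
  through a weighted Church-Rosser system of finite index. If $H$ is
  aperiodic, then the system can be chosen with an aperiodic quotient.
\end{theorem}

\begin{proof}
  Let $h(x) = (\phi(x),\tau(x))$. By Lemma~\ref{lem:type}, this is a
  homomorphism to a finite monoid, which is aperiodic if $H$ is. For
  $c \in A$, let $\Gamma_c$ be the set of all $c$-pyramids. For every
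  value in $h(\Gamma_c)$ we choose one $c$-pyramid with this value, and we
  write $\tilde p$ for the pyramid chosen for $h(p)$. Let $N \geq 1$ bound
  the weights of all chosen pyramids, for all letters $c$. A pyramid is
  \emph{light} if its weight is at most $N$, and \emph{heavy} otherwise.

  The light $c$-pyramids form a finite alphabet $K_c$, with the weights
  they have in $M$. Let $T_c$ be a system given by Theorem~\ref{thm:words}
  for the homomorphism which $h$ induces on $K_c^*$. Over the alphabet
  $\Gamma_c$ we define
  \begin{align*}
    T'_c &= T_c \cup \set{p \to \tilde p}{p \in \Gamma_c
      \text{ is heavy}}, \\
    U_c &= \set{\gamma \ell \to \gamma r}{\gamma \in \Gamma_c^N,\
      \ell \to r \in T'_c}.
  \end{align*}
  Both systems are weight-reducing and preserve $h$. No heavy pyramid
  occurs in a left side of $T_c$, so $T'_c$ is confluent. The system $U_c$
  leaves the first $N$ letters of a word alone and acts as $T'_c$ on the
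  rest. Hence it is confluent, too. Note that the words before and after a
  $U_c$-step have at least $N$ letters.

  A \emph{$c$-step} on a trace consists of choosing a $c$-run $x$, reading
  it as the word of its blocks, and replacing it by some $y$ with
  $x \RA{U_c} y$. Let $S$ be the set of all pairs $(t,t')$ such that $t'$
  results from $t$ by a $c$-step for some $c$. By
  Lemma~\ref{lem:run}.\ref{r:context}, $(t,t') \in S$ implies
  $(ptq,pt'q) \in S$. So the rewriting steps of $S$ are exactly the
  $c$-steps. The system $S$ is weight-reducing, and $\phi$ factorizes
  through it.

  \begin{claim}\label{clm:confl}
    The system $S$ is locally confluent.
  \end{claim}

  \noindent\textit{Proof of Claim~\ref{clm:confl}.}
  First consider two $c$-steps on a trace $t$. By
  Lemma~\ref{lem:run}.\ref{r:blocks}, we may regard each of them as a step
  on a maximal sequence of consecutive rigid $c$-blocks. If both act on
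  the same sequence, then the two resulting words have a common
  $U_c$-descendant. By Lemma~\ref{lem:replace}.\ref{p:inner}, every word
  on the way is again a $c$-run in the current trace, so both derivations
  consist of $c$-steps. If the two sequences are different, then a block
  which is not rigid lies between them. Each run, together with its base,
  is therefore outside the other. By
  Lemma~\ref{lem:replace}.\ref{p:outer}, the two steps commute.

  Now consider a $c$-step and a $d$-step with $c < d$. The $c$-step
  replaces a run $x$ by $y$. The $d$-step applies a rule
  $\gamma\ell \to \gamma r$ of $U_d$ to consecutive rigid $d$-blocks. Let
  $b$ be the $d$-block or $d$-remainder which contains $x$ and its base.
  By Lemma~\ref{lem:replace}.\ref{p:higher}, the $c$-step turns $b$ into
  some $b'$ with $h(b') = h(b)$, it leaves the other parts of the
  decomposition unchanged, and it preserves the rigidity of $d$-blocks.

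  Suppose that $b$ is not one of the blocks of $\ell$. Then $\ell$ can
  still be replaced by $r$ after the $c$-step, because the guard $\gamma$
  is arbitrary. By Lemma~\ref{lem:replace}.\ref{p:outer}, applied to the
  replacement of $\ell$ by $r$, the $c$-step is still possible after the
  $d$-step. Since $x$ is a factor of $b$, we have
  $t = t_1\, x\, t_2\, \ell\, t_3$ or $t = t_1\, \ell\, t_2\, x\, t_3$.
  So both orders give the same trace.

  Suppose that $b$ is one of the blocks of $\ell$. Both $x$ and $y$ have
  at least $N$ events, and both $b$ and $b'$ contain a $d$-event in
  addition. Thus $b$ and $b'$ are heavy. It follows that $\ell \to r$ is
  the rule $b \to \tilde b$. After the $c$-step, a $d$-step can replace
  $b'$ by $\widetilde{b'} = \tilde b$. This gives the same trace as the
  original $d$-step, and the claim is proved.~~~$\diamond$

  \begin{claim}\label{clm:finite}
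    Only finitely many traces are irreducible for $S$.
  \end{claim}

  \noindent\textit{Proof of Claim~\ref{clm:finite}.}
  We use induction along the order of $A$. Let $c \in A$, and suppose that
  the irreducible traces whose letters are all smaller than $c$ have
  length at most $B$. For the least letter we can take $B = 0$. Let $t$ be
  irreducible with all letters at most $c$. Factors of $t$ are
  irreducible. So every $c$-block has length at most $B+1$, and the
  $c$-remainder has length at most $B$. It remains to bound the number $k$
  of $c$-blocks $b_1,\ldots,b_k$. Let $e_1 < \cdots < e_k$ be the
  $c$-events, and read $\da e_0$ as the empty set.

  We first count the blocks $b_i$ with $i \geq 2$ which are not rigid. If
  \ref{R1} fails, then $b_i$ contains the first occurrence of some letter.
  This happens at most $\abs{A}$ times. If \ref{R2} fails, then there are
  a letter $a$ and an event $f \in b_i \cup \{e_{i-1}\}$ with
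  $a \in \al(\ua f) \setminus \al(\ua e_i)$. Fix $a$, let $g$ be the last
  $a$-event of $t$, and let $j$ be the number of $c$-events below $g$.
  Then $f \leq g$ and $i > j$. If $f = e_{i-1}$, then $i = j+1$. Otherwise
  $b_i$ meets $\da g \setminus \da e_j$. This set is a factor of $t$
  without the letter $c$, so it has at most $B$ events. Each letter $a$ is
  therefore responsible for at most $B+1$ failures of \ref{R2}. Including
  $b_1$, at most $1 + \abs{A}(B+2)$ blocks are not rigid.

  A sequence of consecutive rigid blocks is a $c$-run, so its word is
  irreducible for $U_c$. After its first $N$ letters, this word consists
  of light pyramids and is irreducible for $T_c$. Since $T_c$ has finitely
  many irreducible words, the length of the sequence is bounded. Hence $k$
  is bounded.~~~$\diamond$

  \medskip

  By the two claims, $S$ is a weight-reducing confluent system of finite
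  index. Lemma~\ref{lem:unique} yields a weighted Church-Rosser system
  with the same congruence. It remains to treat the aperiodic case. There
  we choose all $T_c$ according to the second part of
  Theorem~\ref{thm:words}.

  \begin{claim}\label{clm:aper}
    If all monoids $K_c^*/T_c$ are aperiodic, then so is $M/S$.
  \end{claim}

  \noindent\textit{Proof of Claim~\ref{clm:aper}.}
  Given a trace $x$, we show that $x^n$ and $x^{n+1}$ are congruent for
  large $n$. Every trace is a product of pairwise commuting traces whose
  alphabets are connected under dependence. So we may assume that $\al(x)$
  is nonempty and connected. Let $c$ be its largest letter and let
  $m = \abs{A}$. In a power of $x$, every event of the $i$-th copy of $x$
  is below every event of the $j$-th copy whenever $j \geq i+m$.

  Let $f_i$ be the last $c$-event of the $i$-th copy, and write
  $x^m = ss'$ with $s = \da f_m$. Then $\da f_{m+k} = x^k s$ for all
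  $k \geq 0$. In particular, $xs = sw$ for a nonempty product $w$ of
  $c$-pyramids. For $k \geq 1$ we obtain
  \begin{equation*}
    x^{k+2m+1} = (xs)\, w^k\, (s'x^m).
  \end{equation*}
  The factor $w^k$ is the set $\da f_{k+m+1} \setminus \da f_{m+1}$. The
  first copy of $x$ is below $f_{m+1}$, the last copy is above
  $f_{k+m+1}$, and no letter exceeds $c$. Thus $w^k$ is a $c$-run. Behind
  the prefix $w^N$, the system $U_c$ can replace all heavy pyramids by
  light ones and then apply $T_c$. Since $K_c^*/T_c$ is aperiodic, $w^k$
  and $w^{k+1}$ have a common $U_c$-descendant for large $k$. By
  Lemma~\ref{lem:replace}.\ref{p:inner}, both derivations consist of
  $c$-steps. This proves the claim and the theorem.
\end{proof}

Such a system can be found effectively. For a homomorphism from $M$ onto a
finite monoid $Q$, the lightest preimages of all elements have length less
than $\abs{Q}$. Hence condition~\ref{u:b} of Lemma~\ref{lem:unique} is
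decidable, and so is the question whether $\phi$ factorizes through $Q$.
Theorem~\ref{thm:trace} guarantees that a search through all finite
quotients succeeds.

\section{Arbitrary Artin Monoids}\label{sec:artin}

We now show that a single relation with $3 \leq m_{ab} < \infty$ destroys
the conclusion of Theorem~\ref{thm:trace}. In this section the weight is
the length, unless stated otherwise.

\subsection{Almost invariant sets}\label{sec:folner}

If a congruence preserves the length modulo $n$, then every reduction
removes at least $n$ letters. Inside a group, reductions must therefore be
rare. The following lemma makes this precise. In the language of
amenability, the set $F$ in its proof is a F{\o}lner set.

\begin{lemma}\label{lem:folner}
  Let $M$ be a finitely generated monoid with a length, let $n \geq 1$,
  and let $\equiv$ be a congruence of finite index with the following
  properties.
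  \begin{enumerate}
  \item\label{f:len} Congruent elements have the same length modulo $n$.
  \item\label{f:unique} Every class has exactly one shortest element.
  \item\label{f:group} Some ideal $G$ of the quotient is a group.
  \end{enumerate}
  Let $\rho$ be a homomorphism from $M$ to a group, and let $u,v \in M$ be
  such that $\rho(u)$ and $\rho(v)$ form a basis of a free subgroup of
  rank two. Then $n < \abs{u} + \abs{v}$.
\end{lemma}

\begin{proof}
  Let $F \subseteq M$ be the set of shortest elements of the classes in
  $G$. For $w \in M$ and $x \in F$, let $\pi_w(x)$ be the shortest element
  congruent to $xw$. If $e$ is the neutral element of $G$, then right
  multiplication by the class $[w]$ agrees on $G$ with right
  multiplication by $e[w] \in G$. Hence $\pi_w$ is a permutation of $F$.

  For a letter $a$ and $x \in F$, put
  $\delta_a(x) = \abs{x} + 1 - \abs{\pi_a(x)}$. By \ref{f:len}, this is a
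  non-negative multiple of $n$. By \ref{f:unique}, it is zero only if
  $\pi_a(x) = xa$. As $\pi_a$ is a permutation, we have
  \begin{equation*}
    \sum_{x \in F} \delta_a(x) = \abs{F}.
  \end{equation*}
  So $\pi_a(x) = xa$ holds with at most $\abs{F}/n$ exceptions. Composing
  these permutations, we see that $\pi_w(x) = xw$ holds with at most
  $\abs{w} \abs{F}/n$ exceptions.

  Consider the graph with vertex set $F$ which has an edge with label $w$
  from $x$ to $xw$ whenever $w \in \{u,v\}$ and $\pi_w(x) = xw$. Assume
  $n \geq \abs{u} + \abs{v}$. Then the graph has at least $\abs{F}$ edges.
  Ignoring directions, it therefore contains a nonempty closed walk which
  uses no edge twice. Every vertex has at most one incoming and at most
  one outgoing edge with a given label. So the walk spells a nonempty
  reduced word in $u^{\pm 1}$ and $v^{\pm 1}$. Since the walk is closed,
  $\rho$ maps this word to the neutral element. This contradicts the
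  choice of $u$ and $v$.
\end{proof}

For a free monoid on at least two letters, the lemma shows that the
quotient of a Church-Rosser system which preserves the parity of the
length never has a group as an ideal, if it is finite. Thus
Theorem~\ref{thm:words} depends on the freedom to choose other quotients.
A suitable central element takes this freedom away.

\begin{lemma}\label{lem:central}
  Suppose that $M$ has a central element $z$ with $z \in aM$ for every
  letter $a$. Then every finite quotient $Q$ of $M$ has an ideal which is
  a group.
\end{lemma}

\begin{proof}
  Let $e$ be the idempotent positive power of the image of $z$. It is
  central, so $eQ$ is an ideal and a finite monoid with neutral element
  $e$. This monoid is generated by the elements $e[a]$. Each of them has a
  right inverse in $eQ$, because $e \in [a]Q$. Hence $eQ$ is a group.
\end{proof}

Squares of generators provide the free subgroup. This is a special case of
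the Tits conjecture, which was proved by Crisp and Paris~\cite{CP01}. We
include the classical argument for two generators, which uses Hecke
groups.

\begin{lemma}\label{lem:free}
  Let $M$ be the Artin monoid on two letters $a,b$ with
  $3 \leq m = m_{ab} < \infty$. There is a homomorphism
  $\rho : M \to \mathrm{PSL}_2(\R)$ such that $\rho(a^2)$ and $\rho(b^2)$
  form a basis of a free subgroup of rank two.
\end{lemma}

\begin{proof}
  Let $\lambda = 2\cos(\pi/m) \geq 1$. Consider the transformations
  $\alpha : \xi \mapsto \xi + \lambda$ and $\iota : \xi \mapsto -1/\xi$ of
  $\R \cup \{\infty\}$, and let $\beta = \iota\alpha\iota$. We have
  $\iota^2 = 1$. The matrix
  $\left(\begin{smallmatrix}\lambda & -1\\ 1 & 0\end{smallmatrix}\right)$
  of $\alpha\iota$ has the eigenvalues $\exp(\pm i\pi/m)$, so
  $(\alpha\iota)^m = 1$. The alternating product
  $\alpha\beta\alpha\cdots$ with $m$ factors equals
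  $(\alpha\iota)^m\iota^m = \iota^m$. Conjugation by $\iota$ shows that
  $\beta\alpha\beta\cdots$ equals $\iota^m$, too. Thus $a \mapsto \alpha$
  and $b \mapsto \beta$ define a homomorphism.

  Let $X = \set{\xi}{\abs{\xi} < 1}$ and
  $Y = \set{\xi}{\abs{\xi} > 1} \cup \{\infty\}$. These disjoint sets are
  interchanged by $\iota$. Every nonzero power of $\alpha^2$ maps $X$ into
  $Y$, and hence every nonzero power of $\beta^2$ maps $Y$ into $X$. The
  ping-pong lemma gives the assertion.
\end{proof}

\subsection{The main result}\label{sec:main}

The three lemmas combine to give an explicit counterexample. We do not
assume that the Church-Rosser system has finite index.

\begin{theorem}\label{thm:braid}
  Let $M$ be an Artin monoid with letters $a,b$ such that
  $3 \leq m_{ab} < \infty$, and let $n \geq 4$. Then
  \begin{equation*}
    L = \set{x \in M}{\al(x) \subseteq \{a,b\} \text{ and $n$ divides }
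      \abs{x}}
  \end{equation*}
  is recognizable, but not Church-Rosser congruential.
\end{theorem}

\begin{proof}
  The homomorphism $x \mapsto (\al(x), \abs{x} \bmod n)$ recognizes $L$.
  Let $M_0$ be the submonoid generated by $a$ and $b$. Since the defining
  relations preserve alphabets, $M_0$ is closed under taking factors, and
  it is the Artin monoid on $a,b$ with the parameter $m = m_{ab}$.

  Assume that $L$ is a finite union of classes of a Church-Rosser system,
  and let $\equiv$ be its congruence. Let $x \in M_0$ and $x \equiv y$.
  Choose $i$ with $xa^i \in L$. Then $ya^i \in L$. Hence $y \in M_0$, and
  $\abs{x}$ and $\abs{y}$ agree modulo $n$. So $M_0$ is a union of
  classes. By Lemma~\ref{lem:unique}, each of them has exactly one
  shortest element. There are only finitely many of them, because every
  element of $M_0$ is the product of an element of $L$ and an element of
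  length less than $n$.

  The defining relation implies $(ab)^m = (ba)^m$. Call this element $z$.
  It belongs to $aM_0 \cap bM_0$. It is central in $M_0$, since
  $az = a(ba)^m = (ab)^m a = za$, and likewise $bz = zb$. By
  Lemma~\ref{lem:central}, the restriction of $\equiv$ to $M_0$ satisfies
  all three conditions of Lemma~\ref{lem:folner}. By Lemma~\ref{lem:free},
  we can take $u = a^2$ and $v = b^2$. We obtain $n < 4$, a contradiction.
\end{proof}

For braids, the restriction on the alphabet can be dropped.

\begin{corollary}\label{cor:braid}
  For $k \geq 3$ and $n \geq 4$, the set of positive braids on $k$ strands
  whose length is divisible by $n$ is not Church-Rosser congruential.
\end{corollary}

\begin{proof}
  Repeat the proof above with $M_0$ equal to the whole monoid of positive
  braids, with generators $\sigma_1,\ldots,\sigma_{k-1}$. The full twist
  is central and has every generator as a prefix~\cite{Gar69}, so
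  Lemma~\ref{lem:central} applies. Let $\rho$ be the natural map to the
  braid group $B_k$. By Lemma~\ref{lem:free}, the elements $\sigma_1^2$
  and $\sigma_2^2$ form a basis of a free subgroup of $B_3$, and $B_3$ is
  a subgroup of $B_k$.
\end{proof}

Putting both halves together, we obtain the classification.

\begin{theorem}\label{thm:main}
  For a finitely generated Artin monoid $M$, the following assertions are
  equivalent.
  \begin{enumerate}
  \item\label{m:trace} The monoid $M$ is a trace monoid.
  \item\label{m:weight} For every weight, every homomorphism from $M$ to a
    finite monoid factorizes through a weighted Church-Rosser system of
    finite index.
  \item\label{m:lang} Every recognizable subset of $M$ is Church-Rosser
    congruential.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Theorem~\ref{thm:trace} shows that \ref{m:trace} implies \ref{m:weight}.
  To deduce \ref{m:lang}, apply \ref{m:weight} to the length and a
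  recognizing homomorphism. Theorem~\ref{thm:braid} shows that
  \ref{m:lang} implies \ref{m:trace}.
\end{proof}

In terms of trace languages, the result gives two new characterizations.

\begin{corollary}\label{cor:main}
  A trace language is recognizable if and only if it is a union of classes
  of a Church-Rosser system of finite index. It is star-free if and only
  if this system can be chosen with an aperiodic quotient.
\end{corollary}

\begin{proof}
  A union of classes is recognized by the quotient. Conversely,
  Theorem~\ref{thm:trace} provides the system for a recognizing
  homomorphism. For the second assertion, we use in addition that a trace
  language is star-free if and only if it is recognized by a finite
  aperiodic monoid. This is a theorem of Guaiana, Restivo, and
  Salemi~\cite{GRS92}.
\end{proof}

\end{document}
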